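\documentclass[10pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\kb}{\mathcal B}
\newcommand{\kp}{\mathcal P}
\newcommand{\kv}{\mathcal V}
\newcommand{\kz}{\mathcal Z}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

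\begin{center}
\textbf{\Large The integral Hodge conjecture under derived equivalence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small\scshape Abstract}
We determine all pairs $(n,k)$ for which the integral Hodge conjecture in
codimension $k$ is a derived invariant of smooth projective $n$-folds. It is
invariant if $n\leq3$, and in the trivial cases $k=0,1,n$. In all other cases
there are derived equivalent $n$-folds such that it holds for one and fails
for the other. For one-cycles, the discrepancy can occur at any prime.
\end{quote}

\section{Introduction and Setup}

A derived equivalence carries Hodge classes to Hodge classes and algebraic
cycles to algebraic cycles, but it mixes codimensions and introduces
denominators. Neither effect matters for the rational Hodge conjecture taken
in all codimensions at once, which therefore passes from a variety to its
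Fourier-Mukai partners. With integral coefficients the situation is less
clear. Perry \cite{perry} has formulated an integral Hodge conjecture for
categories, which is derived invariant by construction. In this article we
ask the same of the classical conjecture in a given codimension, and answer
the question in every dimension and codimension (Theorem \ref{main}). We also
show that no prime can be excluded as the source of a discrepancy (Theorem
\ref{primes}). We do not decide whether validity in \emph{all} codimensions
simultaneously is invariant; see Remark \ref{limits}.

The examples combine two known phenomena. A derived equivalence can move
torsion from one cohomological degree to another, as Schnell \cite{schnell}
and Addington \cite{addington} observed. Torsion classes give rise to
non-algebraic classes on suitable products, as Benoist and Ottem
\cite{benoist-ottem} discovered for Enriques surfaces.

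All varieties are defined over $\IC$. Homology and cohomology have integral
coefficients unless stated otherwise. If $\Db(W)\cong\Db(W')$ for smooth
projective $W$ and $W'$, then $\Db(W\times Z)\cong\Db(W'\times Z)$ for every
smooth projective $Z$: take the exterior product of a kernel with
$\ko_{\Delta_Z}$, see \cite[\S5]{huybrechts}.

\subsection{Integral Hodge classes}

Let $X$ be smooth and projective of dimension $n$. A class in $\HH^{2k}(X)$
is a \emph{Hodge class} if its image in $\HH^{2k}(X,\IC)$ has type $(k,k)$.
In particular, torsion classes are Hodge classes. We write $Z^{2k}(X)$ for
the group of Hodge classes modulo classes of algebraic cycles. The
\emph{integral Hodge conjecture in codimension $k$} is the statement
$Z^{2k}(X)=0$. It is true for $k=0,1,n$.

The projective bundle and blow-up formulas for Chow groups and for cohomology
are compatible with cycle classes and Hodge structures. Hence, for a
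$\IP^m$-bundle $\IP(E)\to X$ and for the blow-up $\widetilde X$ of a smooth
centre $C\subset X$ of codimension two,
\begin{equation}\label{formulas}
 Z^{2k}(\IP(E))\cong\bigoplus_{i=0}^m Z^{2k-2i}(X),\qquad
 Z^{2k}(\widetilde X)\cong Z^{2k}(X)\oplus Z^{2k-2}(C).
\end{equation}

\subsection{Topological K-theory and threefolds}

Let $\KK(X)$ be the topological K-group of $X$ in degree zero. Call
$v\in\KK(X)$ a Hodge class if $\ch(v)\in\bigoplus_k\HH^{k,k}(X)$, and let
$\kv(X)$ be the group of Hodge classes modulo classes of coherent sheaves.
This is the Voisin group of $\Db(X)$ in the terminology of \cite{perry}. A
Fourier-Mukai equivalence induces an isomorphism of topological K-groups,
which respects classes of sheaves and is compatible with the cohomological
transform \cite[\S2]{addington-thomas}. The latter preserves
$\bigoplus_k\HH^{k,k}$ by \cite[Proposition 5.39]{huybrechts}. Thus $\kv(X)$
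is a derived invariant.

The next statement is close to the comparison results of \cite{perry} and to
the use of K-theory in \cite{addington}. We include the argument because
torsion must be allowed.

\begin{proposition}\label{threefolds}
For a smooth projective threefold $X$, the second Chern class induces an
isomorphism $\kv(X)\cong Z^4(X)$. In particular, $Z^4(X)$ is a derived
invariant of threefolds.
\end{proposition}

\begin{proof}
Let $F^\bullet$ be the filtration of $\KK(X)$ by skeleta. In the
Atiyah-Hirzebruch spectral sequence, the differentials leaving $\HH^4(X)$ end
in degrees at least $7$. The only one arriving there starts in $\HH^1(X)$,
and it vanishes since classes of degree one are pulled back from the circle.
So we have isomorphisms $c_1:F^2/F^4\to\HH^2(X)$ and
$-c_2:F^4/F^6\to\HH^4(X)$, and $F^6$ is generated by the class of a point.

If $v$ is a Hodge class, then so are $c_1(v)$ and $c_2(v)$, and $c_1(v)$ is
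algebraic. By the Whitney formula, $c_2$ defines a homomorphism
$\kv(X)\to Z^4(X)$. A Hodge class in $\HH^4(X)$ is $c_2(v)$ for some
$v\in F^4$, and $v$ is a Hodge class because $\HH^6(X)$ has type $(3,3)$.
This proves surjectivity.

Now let $v$ be a Hodge class with $c_2(v)$ algebraic. Subtracting a
combination of line bundles, we may assume $v\in F^4$, and $c_2(v)$ is still
algebraic. We have $c_2(\ko_C)=-[C]$ for a curve $C$. So after subtracting a
combination of such sheaves we may assume $v\in F^6$, and then $v$ is
algebraic.
\end{proof}

\section{Torsion classes on products}

Let $d\in\{1,2\}$ and consider the pencil
$\kb\subset\IP^{d+1}\times\IA^1$ with fibres
\[ B_t:\quad x_0\cdots x_{d+1}=t\,(x_0^{d+2}+\dots+x_{d+1}^{d+2}). \]
For small $t\neq0$, the fibre is an elliptic curve if $d=1$ and a quartic K3
surface if $d=2$. For $d=1$ the $j$-invariant is not constant. From now on
$t$ is a small positive real number. We call it \emph{very general} if it
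lies outside a countable set, which may depend on the other varieties
involved.

Work in the chart $x_0=1$ and put $f:=1+x_1^{d+2}+\dots+x_{d+1}^{d+2}$. The
functions
\[ y_i:=x_i\quad(1\leq i\leq d),\qquad y_{d+1}:=x_{d+1}/f \]
are local coordinates on $\kb$ at the point $(1:0:\dots:0)\in B_0$, and
$t=y_1\cdots y_{d+1}$. Hence $B_t$ contains the real $d$-torus
\[ T_t:=\{\,y_1\cdots y_{d+1}=t,\ |y_1|=\dots=|y_{d+1}|=t^{1/(d+1)}\,\}. \]
Orient these tori continuously in $t$, and let $\gamma_t\in\HH_d(B_t)$ be
their classes.

\begin{lemma}\label{primitive}
There is a class $\beta_t\in\HH^d(B_t)$ with
$\langle\beta_t,\gamma_t\rangle=1$.
\end{lemma}

\begin{proof}
Let $R_t$ be the set of points of $B_t$ whose coordinates are all real and
positive. The equation of $B_t$ has no solution on the boundary of the
simplex $\{x_i\geq0\}$. So $R_t$ is a compact smooth hypersurface in the open
simplex, and in particular orientable. It meets $T_t$ only at the point with
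all $y_i=t^{1/(d+1)}$. There, in the coordinates $y_1,\dots,y_d$ on $B_t$,
the manifold $R_t$ is the real locus and $T_t$ is a product of circles around
the origin. Thus the intersection is transversal. Take for $\beta_t$ the
Poincar\'e dual of $R_t$, with the appropriate sign.
\end{proof}

For $z\in\HH^{i}(W\times B_t)$, let $z/\gamma_t\in\HH^{i-d}(W)$ denote the
slant product. For $d=1$, the following lemma is the degeneration argument of
Benoist and Ottem \cite{benoist-ottem}, which Shen \cite{shen} has formulated
for vanishing cycles of odd dimension. We need it for $d=2$ as well, and this
is the reason for using tori rather than spheres.

\begin{lemma}\label{slant}
Let $W$ be a smooth projective variety and $t$ very general. Then
$z/\gamma_t=0$ for every algebraic class $z\in\HH^{2k}(W\times B_t)$.
\end{lemma}

\begin{proof}
The relative Hilbert scheme of $W\times\kb\to\IA^1$ has countably many
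irreducible components, each proper over $\IA^1$. We choose $t$ outside the
images of those which do not dominate $\IA^1$. It is enough to treat $z=[Z]$
for a subvariety $Z\subset W\times B_t$. Take a curve in the Hilbert scheme
which passes through $Z$ and dominates $\IA^1$, and normalise it. This yields
a smooth curve $\Gamma$, finite over $\IA^1$, a point $s\in\Gamma$ above $t$,
and a flat family $\kz\subset W\times\kb_\Gamma$ with fibre $Z$ at $s$.

Let $\Gamma^\circ\subset\Gamma$ be the open set over which $\kb_\Gamma$ has
smooth fibres. The class
$\zeta\in\HH^{2k}(W\times\kb_{\Gamma^\circ})$ of $\kz$ restricts to $z$ at
$s$. Lift the segment from $t$ to $0$ to a path in $\Gamma$, starting at $s$
and ending at some point $s_0$. Apart from $s_0$, the path lies in
$\Gamma^\circ$, and the tori over its points are homologous in
$\kb_{\Gamma^\circ}$. Therefore $z/\gamma_t=\zeta/[T]$, where $T$ is the
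torus over a point of the path as close to $s_0$ as we like.

Choose a coordinate $u$ at $s_0$ in which the map to $\IA^1$ is $u^e$. For
small $\varepsilon>0$,
\[ N:=\{\,(y,u)\ :\ y_1\cdots y_{d+1}=u^e,\ |y_i|<\varepsilon
   \text{ for all }i\,\} \]
is an open subset of $\kb_\Gamma$, and $N^\circ:=N\setminus\{u=0\}$ lies over
$\Gamma^\circ$. We may assume $T\subset N^\circ$. Define a map $\varphi$ on
$\IC^{d+1}$, with coordinates $w_0,\dots,w_d$, by
\[ u=w_0w_1\cdots w_d,\qquad y_i=w_i\quad(1\leq i\leq d),\qquad
   y_{d+1}=w_0^e(w_1\cdots w_d)^{e-1}. \]
The open set $\Omega:=\varphi^{-1}(N)$ is star-shaped around the origin, and
$\varphi$ maps $\Omega^\circ:=\Omega\setminus\{u=0\}$ isomorphically onto
$N^\circ$.

Now $(\id\times\varphi)^{-1}(\kz)$ is an analytic subspace of the manifold
$W\times\Omega$. Its components not contained in $\{u=0\}$, with their
multiplicities, form a cycle which extends the cycle of $\kz$ on
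$W\times N^\circ=W\times\Omega^\circ$. Thus the restriction of $\zeta$ to
$W\times\Omega^\circ$ extends to a class on $W\times\Omega$. Since $\Omega$
is contractible, $[T]$ vanishes in $\HH_d(\Omega)$, and so $\zeta/[T]=0$.
\end{proof}

\begin{proposition}\label{product}
Let $W$ be a smooth projective variety and $t$ very general.
\begin{enumerate}
\item[(1)] If $\alpha\in\HH^{2k-d}(W)$ is a torsion class of order $r$, then
  $\alpha\times\beta_t$ has order $r$ in $Z^{2k}(W\times B_t)$.
\item[(2)] If $d=1$, then every Hodge class in
  $\HH^{2k-1}(W)\otimes\HH^1(B_t)$ is torsion.
\item[(3)] Suppose that all classes of even degree on $W$ are algebraic. Then
  $Z^{2k}(W\times B_t)=0$ if and only if $\HH^{2k-d}(W)$ is torsion free.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The class $\alpha\times\beta_t$ is killed by $r$, so it is a Hodge class.
If $m(\alpha\times\beta_t)$ is algebraic, then Lemmas \ref{primitive} and
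\ref{slant} give $m\alpha=\pm\,m(\alpha\times\beta_t)/\gamma_t=0$.

(2) A non-torsion Hodge class would exhibit a Tate twist of the simple Hodge
structure $\HH^1(B_t,\IQ)$ as a constituent of $\HH^{2k-1}(W,\IQ)$. This
happens for finitely many isogeny classes of elliptic curves only, hence for
countably many $t$.

(3) One implication is (1). For the other, note that $\HH^*(B_t)$ is torsion
free and that $\HH^i(B_t)$ is algebraic for $i\neq d$. By the K\"unneth
formula, it suffices to consider Hodge classes in
$\HH^{2k-d}(W)\otimes\HH^d(B_t)$, where now the first factor is free. For
$d=1$ they vanish by (2). For $d=2$, the first factor has type $(k-1,k-1)$.
So the Hodge classes form the group $\HH^{2k-2}(W)\otimes\NS(B_t)$, which
consists of algebraic classes.
\end{proof}

\section{Applications}

\subsection{Fourfolds and fivefolds with trivial canonical bundle}

Gross and Popescu \cite{gross-popescu} constructed a simply connected
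Calabi-Yau threefold $V$ fibred in abelian surfaces with a
$(1,8)$-polarisation. Let $M$ be the dual fibration. The equivalence below is
due to Bak \cite{bak} and Schnell \cite{schnell}. For $\pi_1(M)$ we refer to
\cite{schnell}, for $\Br(V)$ to Gross and Pavanelli \cite{gross-pavanelli},
and for $\Br(M)$ to Addington \cite{addington}.

\begin{theorem}[Bak, Schnell, Gross-Pavanelli, Addington]\label{pair}
$V$ and $M$ are smooth projective threefolds with trivial canonical bundle
and $\HH^1(\ko)=\HH^2(\ko)=0$. They satisfy $\Db(V)\cong\Db(M)$ and
\[ \pi_1(V)=1,\quad \Br(V)\cong(\IZ/8\IZ)^2,\qquad
   \pi_1(M)\cong(\IZ/8\IZ)^2,\quad \Br(M)=0. \]
\end{theorem}

As $\HH^2(\ko)=0$, the Brauer group is $\Tors\HH^3$. By universal
coefficients and Poincar\'e duality, $\HH^i(V)$ has torsion exactly for
$i=3,4$, and $\HH^i(M)$ has torsion exactly for $i=2,5$.

Voisin \cite{voisin} has proved that $Z^4=0$ for every smooth projective
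threefold with trivial canonical bundle and $\HH^2(\ko)=0$. All classes of
even degree on $V$ and $M$ are Hodge classes, so all of them are algebraic.
Hence Proposition \ref{product}(3) applies to both varieties.

\begin{example}\label{basic}
Let $E$ and $S$ be very general members of the pencils for $d=1$ and $d=2$.
Each of the following varieties violates the integral Hodge conjecture in
exactly one codimension:
\[ \begin{array}{c|cc|cc}
  \text{variety}     & V\times E & M\times E & V\times S & M\times S \\ \hline
  \text{codimension} & 2         & 3         & 3         & 2
\end{array} \]
The two fourfolds are derived equivalent, and so are the two fivefolds. In
particular, the conjecture for one-cycles holds on $V\times E$ and fails on
its partner $M\times E$.
\end{example}

\subsection{Arbitrary dimension and codimension}

Multiplying by a projective space widens the range of codimensions in which
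the conjecture fails. We also need a way to translate that range.

\begin{lemma}\label{shift}
Let $B\subset\IP^{d+1}$ be a smooth hypersurface. For each $j\geq0$ there is
a smooth projective variety $B^{(j)}$ of dimension $d+2j$ such that
\[ Z^{2k}(W\times B^{(j)})\cong Z^{2k-2j}(W\times B) \]
for all $k$ and all smooth projective $W$ which satisfy the integral Hodge
conjecture in every codimension.
\end{lemma}

\begin{proof}
We construct $B^{(j)}$ as a smooth divisor in a tower of projective bundles
$R_j$ over a point, beginning with $B^{(0)}:=B$ and $R_0:=\IP^{d+1}$. Let
$B^{(j+1)}$ be the blow-up of $R_j\times\IP^1$ along $B^{(j)}\times\{0\}$.
The centre is the zero locus of a regular section of the rank two bundle
$\ko(B^{(j)})\oplus\ko_{\IP^1}(1)$. So $B^{(j+1)}$ is a divisor in the
projectivisation $R_{j+1}$ of this bundle, and its dimension is
$\dim B^{(j)}+2$.

By \eqref{formulas}, all groups $Z^{2k}(W\times R_j\times\IP^1)$ vanish. The
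blow-up formula then gives
$Z^{2k}(W\times B^{(j+1)})\cong Z^{2k-2}(W\times B^{(j)})$.
\end{proof}

\begin{theorem}\label{main}
Let $0\leq k\leq n$.
\begin{enumerate}
\item[(1)] If $n\leq3$ or $k\in\{0,1,n\}$, then $Z^{2k}(X)\cong Z^{2k}(Y)$
  for all derived equivalent smooth projective $n$-folds $X$ and $Y$.
\item[(2)] If $n\geq4$ and $2\leq k\leq n-1$, then there are derived
  equivalent smooth projective $n$-folds $X$ and $Y$ with $Z^{2k}(X)=0$ and
  $Z^{2k}(Y)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The groups vanish except for $(n,k)=(3,2)$, and this case is Proposition
\ref{threefolds}.

(2) Let $B$ be $E$ or $S$, of dimension $d$, and let $j,m\geq0$. The
varieties
\[ V\times B^{(j)}\times\IP^m\qquad\text{and}\qquad
   M\times B^{(j)}\times\IP^m \]
are derived equivalent and have dimension $3+d+2j+m$. Combine Example
\ref{basic}, Lemma \ref{shift} and \eqref{formulas}. One of the two varieties
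violates the conjecture exactly in the codimensions $2+j,\dots,2+j+m$, and
the other exactly in the codimensions $3+j,\dots,3+j+m$. So they behave
differently for $k=2+j$ and for $k=3+j+m$. It remains to choose the
parameters:
\[ \begin{array}{l|ccc|l}
            & d & j     & m      & \\ \hline
 2k\leq n   & 1 & k-2   & n-2k   & k=2+j \\
 2k=n+1     & 2 & k-3   & 0      & k=3+j+m \\
 2k\geq n+2 & 1 & n-1-k & 2k-n-2 & k=3+j+m
\end{array} \]
In each row $j,m\geq0$ and $3+d+2j+m=n$.
\end{proof}

\subsection{Odd primes}

The non-algebraic classes above are $2$-primary. To reach the other primes,
we replace $V$ and $M$ by a pair of dual abelian schemes over a curve. Free
quotients of a similar shape appear in Petrov's appendix to
\cite{addington-bragg}. The equivalence is provided by the following result
of Ploog \cite[Lemma 5]{ploog}. Let a finite group $G$ act on two smooth
projective varieties, and let $P$ be the kernel of an equivalence between
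their derived categories. If $P$ is linearised for the diagonal action, then
the $G$-equivariant derived categories are equivalent too.

\begin{theorem}\label{primes}
For every odd prime $p$ there are derived equivalent smooth projective
varieties $X$ and $Y$ of dimension $n=p+1$ such that
$Z^{2n-2}(X)\otimes\IZ[\frac12]=0$, whereas $Z^{2n-2}(Y)$ contains an element
of order $p$.
\end{theorem}

\begin{proof}
Let $G:=S_p$ act on the root lattice
$Q:=\{a\in\IZ^p:\sum a_i=0\}$ and on its dual $Q^*=\IZ^p/\IZ(1,\dots,1)$. All
roots are conjugate and each is a difference of two roots, so the
coinvariants $Q_G$ vanish. On the other hand, $(Q^*)_G\cong\IZ/p\IZ$.

Since $G$ has two generators, a curve $D$ of genus two has a connected
\'etale $G$-covering $\widetilde D\to D$. Choose an elliptic curve $C$ which
is not an isogeny factor of the Jacobian of $\widetilde D$. The abelian
varieties $A:=C\otimes Q$ and $\hat A=C\otimes Q^*$ are dual. The group $G$
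acts freely on their products with $\widetilde D$, and we put
\[ W:=(A\times\widetilde D)/G,\qquad W':=(\hat A\times\widetilde D)/G. \]
These are abelian schemes over $D$, of dimension $p$.

The Poincar\'e bundle $\kp$ on $A\times\hat A$ is $G$-invariant. There are
unique isomorphisms $\kp\to(g,g)^*\kp$ respecting a fixed trivialisation at
the origin, and they form a linearisation. By Mukai's theorem \cite{mukai},
the linearised kernel $\kp\boxtimes\ko_{\Delta_{\widetilde D}}$ gives an
equivalence. Ploog's result and the freeness of the actions now yield
$\Db(W)\cong\Db(W')$. Set $X:=W\times E$ and $Y:=W'\times E$, with $E$ a very
general member of the pencil for $d=1$.

Write $H:=\HH_1(C)$ and $\Lambda:=\HH_1(A)=Q\otimes H$. Both fibrations have
a zero section, so
\[ \HH_1(W)\cong\HH_1(D)\oplus(Q_G\otimes H)=\HH_1(D),\qquad
   \HH_1(W')\cong\HH_1(D)\oplus(\IZ/p\IZ)^2 . \]
Thus $\HH^{2p-1}(W')\cong\HH_1(W')$ has an element of order $p$, and the
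claim about $Y$ follows from Proposition \ref{product}(1).

For $X$ we use homological notation. The group $\HH_1(W)$ is free, so
$\HH_1(W)\otimes\HH_1(E)$ contains no non-zero Hodge class by Proposition
\ref{product}(2). It remains to show that every Hodge class $z\in\HH_2(W)$ is
algebraic after inverting $2$. The Serre spectral sequence filters $\HH_2(W)$
with three graded pieces: $\HH_2(D)$, then $\HH_1(D,\Lambda)$, and finally a
quotient of $(\bigwedge^2\Lambda)_G$. We treat them in turn.

Subtracting a multiple of the zero section, we may assume that $z$ maps to
zero in $\HH_2(D)$.

By the choice of $C$, there are no non-zero Hodge classes in
$\HH_1(\widetilde D,\IQ)\otimes\Lambda$. Hence the image of $z$ in
$\HH_1(D,\Lambda)\cong\HH^1(D,\Lambda)$ is torsion. It is therefore the image
of some $a\in\HH^0(D,\Lambda\otimes\IQ/\IZ)\subset A^G$ under the connecting
homomorphism. The point $a$ defines the algebraic section
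$(\{a\}\times\widetilde D)/G$ of $W\to D$. The class of this section minus
the zero section maps, up to sign, to the same element of
$\HH^1(D,\Lambda)$. So we may assume that $z$ comes from a fibre.

After inverting $2$, there is a $G$-equivariant decomposition
\[ \textstyle\bigwedge^2\Lambda=
   (\Sym^2Q\otimes\bigwedge^2H)\oplus(\bigwedge^2Q\otimes\Sym^2H). \]
The group $\bigwedge^2Q$ is generated by the elements $\alpha\wedge v$ with
$\alpha$ a root and $v\in Q$. The reflection in $\alpha$ sends
$\alpha\wedge v$ to its negative, so the second summand has no coinvariants.
The first summand is generated by the subgroups $v^2\otimes\bigwedge^2H$ with
$v\in Q$. Such a subgroup is generated by the class of the algebraic curve
$C\to A$, $x\mapsto x\otimes v$. This finishes the proof.
\end{proof}

\begin{remark}\label{limits}
In each pair of Theorem \ref{main}(2), both varieties violate the integral
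Hodge conjecture in some codimension: the equivalence moves the failure but
does not remove it. By Theorem \ref{main}(1), validity in all codimensions
simultaneously is a derived invariant up to dimension three. We do not know
whether this remains true in higher dimensions.
\end{remark}

\end{document}
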